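# Chirality operators for odd Heisenberg rings with unequal couplings or large spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an odd ring of spins 1/2 with arbitrary antiferromagnetic nearest-neighbour couplings, we prove that the four lowest states form two doublets, strictly separated from the rest of the spectrum. For all couplings, their chirality is measured by the box product of any two spins with the total spin. A corresponding result holds in every magnetization sector. For translation-invariant exchange with a spiral classical ground state, we prove that the low-lying spectrum converges at large spin to that of a symmetric top, with the chirality as the body-fixed angular momentum. This establishes the conjectured quantum numbers of the two lowest levels of each odd ring with at least five sites, for all sufficiently large spins.

---

This report concerns the chirality of the lowest states of a Heisenberg ring with an odd number $N$ of sites. Subrahmanyam [1] treated the chirality of Ref. [2] as a pseudospin $\vec\chi$ on the fourfold ground level of the uniform spin-1/2 ring. He expressed $\chi^z$ as a commutator of two reflections of the ring, and asked whether a chirality operator can be defined independently of the interaction. Once the couplings are unequal or the spin $s$ is larger, it is not clear that a pair of states carrying the pseudospin exists at all.

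For uniform rings of any spin, Bärwinkel, Schmidt and Schnack [3] conjectured the spin, degeneracy and momentum of the ground level, and Schnack [4] did so for the first excited level. Bärwinkel, Hage, Schmidt and Schnack [5] proposed the "$k$-rule" for the momenta in all magnetization sectors. They established special cases, including the spin-1/2 ground state by the Bethe ansatz. Khatua and Ganesh [6] obtained a symmetric top for odd polygons by semiclassical arguments, and Read and Saleur [7] obtained the ground-state momenta semiclassically. The top picture goes back to the towers of states of Ref. [8]. Rigorous large-spin spectral theory [9] covers isolated classical minima and minima selected by zero-point motion, whereas here the minima form a symmetry orbit.

We give two results, one for spin 1/2 with arbitrary bonds and one for large spin with exchange of arbitrary range. Let $\vec L=\sum_j\vec s_j$, and let $T$ be the translation $\vec s_j\to\vec s_{j+1}$. In both cases the chirality is measured by

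$$
Q_{jl}=(\vec s_j\times\vec s_l)\cdot\vec L=\sum_{r\ne j,l}(\vec s_j\times\vec s_l)\cdot\vec s_r ,
$$

an operator that does not involve the couplings.

We start with spin 1/2 and

$$
H=\sum_{j=1}^N J_j\,\vec s_j\cdot\vec s_{j+1},\qquad J_j>0 .
$$

For $N=3$ there are two doublets, with energies

$$
-\tfrac14\sum_j J_j\pm\tfrac12\Big(\sum_j J_j^2-\sum_j J_jJ_{j+1}\Big)^{1/2},
$$

and both lie below the quartet. On them $Q_{12}=\frac{\sqrt3}{2}\chi^z$. Unequal bonds split the doublets, but leave the pseudospin intact. The same is true for every odd $N$.

Let $E_0(M)\le E_1(M)\le\cdots$ be the levels with $L^z=M$, counted with multiplicity.

**Theorem 1.** *Let $N\ge3$ be odd, $s=1/2$ and all $J_j>0$. Let $M=N/2-n$ with $1\le n\le(N-1)/2$.*

*(a) $E_1(M)<E_2(M)$ and $E_1(M)<E_0(M+1)$. In particular, the two lowest states of the sector have total spin $M$.*

*(b) Let $\Pi$ project on these two states. There is an operator $\chi^z$ on its range, with eigenvalues $\pm\frac12$, such that*

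$$
\Pi Q_{jl}\Pi=(-1)^{l-j+1}C_{jl}\,\chi^z,\qquad C_{jl}>0,
$$

*for all $1\le j<l\le N$.*

*(c) If $J_{j+p}=J_j$ for a divisor $p$ of $N$, then $T^p=e^{\mp inpk}$ on the states with $\chi^z=\pm\frac12$, where $k=\pi-\pi/N$. If $N$ does not divide $np$, then $E_0(M)=E_1(M)$.*

For $M=1/2$, the four lowest states of the ring are therefore two doublets, and no choice of couplings closes the gap above them. Since $(N-1)/2$ is coprime to $N$, any nontrivial translation symmetry makes these doublets exactly degenerate. For $p=1$, part (c) is the $k$-rule of Ref. [5] for spin 1/2 in every sector.

The ring is frustrated, so the Perron–Frobenius theorem does not apply to $H$. We apply it instead to two copies of the ring, in a sector that is antisymmetric under their exchange. Passing to sums and differences of two copies follows Ginibre [10], and the overlap argument follows Lieb and Mattis [11]. A related Majorana positivity was used for bipartite lattices in Ref. [12].

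Regard the down spins as particles, with $n_j=\frac12-s_j^z$ and

$$
c_j^\dagger=(-1)^j s_j^-\prod_{l<j}(1-2n_l).
$$

For a set $\sigma$ of sites write $|\sigma\rangle=c_\sigma^\dagger|0\rangle$, with the factors in increasing order. This differs from the spin basis vector by the sign $(-1)^{\sum_{j\in\sigma}j}$. On the $n$-particle space $\mathcal F_n$, the Hamiltonian equals

$$
h=-\sum_{j<N}\frac{J_j}{2}(c_j^\dagger c_{j+1}+{\rm h.c.})-(-1)^n\frac{J_N}{2}(c_1^\dagger c_N+{\rm h.c.})+\sum_jJ_j(n_j-\tfrac12)(n_{j+1}-\tfrac12).
$$

Keep the sign $(-1)^n$ fixed and let $h$ act on the whole Fock space. On $\mathcal F_{n\pm1}$, the matrix of $h$ is that of $H$ with every off-diagonal entry replaced by minus its modulus. Its lowest eigenvalues $e_{n\pm1}$ therefore satisfy

$$
e_{n\pm1}\le E_0(M\mp1).\tag{1}
$$

Take a second species $c'_j$, anticommuting with the first, and consider $h_2=h(c)+h(c')$ with $2n$ particles in total. Put

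$$
a_j=\frac{c_j+c_j'}{\sqrt2},\qquad b_j=\frac{i(c_j-c'_j)}{\sqrt2}.
$$

The hopping terms have the same form in $a,b$ as in $c,c'$. Since $n_j-n_j'=i(b_j^\dagger a_j-a_j^\dagger b_j)$, the interaction on a bond $(j,l)$ becomes its coupling times

$$
\tfrac12(n_j+n_j'-1)(n_l+n_l'-1)-\tfrac12\big(a_j^\dagger a_l^\dagger\, b_lb_j+a_j^\dagger a_l\,b_l^\dagger b_j+{\rm h.c.}\big).\tag{2}
$$

We use the basis $|A,B\rangle=a_A^\dagger b_B^\dagger|0\rangle$, in which the first term of Eq. (2) is diagonal. Let $\mathcal S$ be the subspace with $|A|+|B|=2n$ and $|A|\equiv n-1 \pmod 2$. It is invariant under $h_2$.

All off-diagonal entries of $h_2$ on $\mathcal S$ are nonpositive. For $l=j+1$, each bilinear in $a$ or in $b$ above has nonnegative entries. On the bond $(1,N)$, a hop has the fermionic sign $(-1)^{|A|-1}$ or $(-1)^{|B|-1}$. Both equal $(-1)^n$ and cancel the explicit sign in $h$. The quartic terms on that bond have the sign $(-1)^{|A|+|B|}=1$.

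The matrix is also irreducible. Hopping connects all states with given $|A|$, and the pair term connects successive allowed values of $|A|$. Hence $h_2$ has a unique ground state $\Phi$ in $\mathcal S$, and all its coefficients are positive.

The exchange $c\leftrightarrow c'$ acts as $(-1)^{|B|}$, so $\mathcal S$ is its eigenspace with eigenvalue $(-1)^{n-1}$. On $\mathcal F_n\otimes\mathcal F_n$ the exchange is $(-1)^n$ times the interchange of the factors. Thus

$$
\mathcal S\cong\Lambda^2\mathcal F_n\ \oplus\ \bigoplus_{r\ge1}\mathcal F_{n+r}\otimes\mathcal F_{n-r}.\tag{3}
$$

Each summand is invariant under $h_2$, so $\Phi$ lies in one of them.

To find which, take $j<l$ and a set $D$ of $n-1$ other sites. Let $\sigma=D\cup\{j\}$ and $\sigma'=D\cup\{l\}$. The identities

$$
c_j^\dagger c_l'^\dagger-c_l^\dagger c_j'^\dagger=a_j^\dagger a_l^\dagger+b_j^\dagger b_l^\dagger,\qquad c_r^\dagger c_r'^\dagger=-i\,a_r^\dagger b_r^\dagger
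$$

give

$$
|\sigma\rangle\otimes|\sigma'\rangle-|\sigma'\rangle\otimes|\sigma\rangle=i^{\,n-1}\big(|D\cup\{j,l\},D\rangle+|D,D\cup\{j,l\}\rangle\big).\tag{4}
$$

Here the signs from inserting $j$ and $l$ into $D$ occur on both sides and cancel. This vector lies in $\Lambda^2\mathcal F_n$ and has nonzero overlap with $\Phi$. Therefore $\Phi$ is proportional to $u\wedge v$, where $u,v$ are real orthonormal eigenvectors of $H$ with energies $E_0(M),E_1(M)$.

Uniqueness of $\Phi$ gives $E_1(M)<E_2(M)$. Comparison with the summand $r=1$ of Eq. (3), together with Eq. (1), gives

$$
E_0(M)+E_1(M)<E_0(M-1)+E_0(M+1).
$$

Rotation invariance gives $E_0(M-1)\le E_0(M)$ for $M\ge\frac12$. This proves (a).

The phase in Eq. (4) does not depend on $D,j,l$. After a choice of the sign of $v$, we therefore have

$$
W(\sigma,\sigma')=u(\sigma)v(\sigma')-v(\sigma)u(\sigma')>0\tag{5}
$$

whenever $\sigma'$ arises from $\sigma$ by moving one particle to a site of larger index.

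The operator $(\vec s_j\times\vec s_l)^z=\frac i2(s_j^+s_l^--s_j^-s_l^+)$ has zero expectation in real states, and

$$
\langle u,(\vec s_j\times\vec s_l)^zv\rangle=-\frac i2(-1)^{l-j}\sum_DW(\sigma,\sigma').
$$

Between highest-weight states of spin $M$, the projection theorem gives $Q_{jl}=(M+1)(\vec s_j\times\vec s_l)^z$. Part (b) follows, with $C_{jl}=(M+1)\sum_DW$ and $\chi^z=\mp\frac12$ on $u\pm iv$. The pseudospin is completed by $\chi^x=\frac12(|u\rangle\langle u|-|v\rangle\langle v|)$ and $i\chi^y=[\chi^z,\chi^x]$.

For (c), put $\varphi=u+iv$. By Eq. (5), $\varphi$ has no zeros, and each move to a larger index increases its argument by an angle in $(0,\pi)$. The $n$-subsets and the moves are the vertices and edges of a hypersimplex, a convex polytope whose two-dimensional faces are triangles. On each triangle, two of these angles add up to the third modulo $2\pi$, and hence exactly. So there is a real function $\theta(\sigma)=\arg\varphi(\sigma)$ that increases by an amount in $(0,\pi)$ under every such move.

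On the real plane spanned by $u,v$, the map $T^p$ is orthogonal and of odd order, so it is a rotation. Write $T^p\varphi=e^{-i\kappa}\varphi$. Let $r(\sigma)$ count the particles of $\sigma$ in $(N-p,N]$. Then $T^p|\sigma\rangle=(-1)^{np+r(\sigma)}|\sigma+p\rangle$, and so

$$
d(\sigma):=\theta(\sigma+p)-\theta(\sigma)+\pi r(\sigma)\equiv\kappa+\pi np\pmod{2\pi}.
$$

Under a move $j\to j+1$ with $j<N$, both $\theta(\sigma)$ and $\theta(\sigma+p)+\pi r(\sigma)$ increase by amounts in $(0,\pi)$. This includes $j=N-p$, where the shifted particle goes from $N$ to $1$ and $r$ increases by one. Thus $d$ changes by less than $\pi$, and must be constant.

Summing over $\sigma,\sigma+p,\dots,\sigma+N-p$ gives $(N/p)d=\pi n$. Hence $\kappa\equiv-npk$. If $N\nmid np$, then $\varphi$ and $\bar\varphi$ have different eigenvalues of $T^p$. They are then eigenvectors of the real operator $H$ with the same energy. This completes the proof of Theorem 1.

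We now turn to higher spins, with

$$
H=\tfrac12\sum_{j\ne l}J_{j-l}\,\vec s_j\cdot\vec s_l,\qquad J(q)=\sum_{r\ne0}J_re^{iqr},
$$

where the $J_r=J_{-r}$ are real and $q\in2\pi\mathbb Z/N$. We assume that $J(q)$ is minimal only at $q=\pm k$, and that none of $k,2k,3k,4k$ is a multiple of $2\pi$. This holds for the nearest-neighbour antiferromagnet with any odd $N\ge5$, where $k=\pi-\pi/N$. Define

$$
\vec S_q=\sum_je^{iqj}\vec s_j,\qquad v_q=J(q)-J(k),\qquad \alpha=\frac{v_0}N>0,\qquad \beta=\frac{v_{2k}}N>0,
$$

$$
\varepsilon(S,K)=\frac\alpha2S(S+1)+\frac\beta2\big[S(S+1)-K^2\big].\tag{6}
$$

**Theorem 2.** *Fix $N$ and the couplings, and let $s\to\infty$ with $2s$ of fixed parity. There is one low-lying multiplet for each pair $(S,K)$ with $S\ge0$, $S\equiv Ns\pmod1$ and $K=-S,\dots,S$. It has total spin $S$ and $T=e^{-ik(Ns-K)}$, and its excitation energy tends to $\varepsilon(S,K)-\min\varepsilon$. The lowest of the remaining excitation energies in each spin sector tends to infinity, and bounded excitation energy implies bounded total spin.*

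*For all sufficiently large $s$, the following hold exactly.*

- *If $Ns$ is an integer, the ground state is a unique singlet, and the first excited level consists of two triplets.*
- *If $Ns$ is a half-integer, the ground level consists of two doublets, and the first excited level of two quartets.*

*In the second case, let $\Pi$ project on the ground level and put $\chi^z=K$. With a suitable phase of $\chi^+$,*

$$
s^{-2}\,\Pi Q_{jl}\Pi=\chi^z\sin k(l-j)+o(1),\qquad \frac{2}{Ns}\,\Pi\,(\vec S_{\mp k}\cdot\vec L)\,\Pi=\chi^\pm+o(1).\tag{7}
$$

For nearest-neighbour rings these are the spins, degeneracies and momenta conjectured in Refs. [3,4]. As a check, take $N=5$ and exchange constant 2. Equation (6) gives the limiting gaps $1.894$ for integer $s$ and $2.618$ for half-integer $s$. The table in Ref. [4] lists $1.922$ for $s=2$ and $2.629$ for $s=3/2$.

The ground energy is of order $s^2$ and its zero-point correction is of order $s$, while the splittings in Eq. (6) are of order one. We avoid expanding the energy to that order. Instead we construct a body frame and identify the limiting Hamiltonian from its double commutators with the frame.

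Subtracting a constant from $H$ gives

$$
V=H-\tfrac N2J(k)s(s+1)=\frac1{2N}\sum_qv_q\,\vec S_{-q}\cdot\vec S_q=s\sum_\gamma y_\gamma^2 .
$$

The $y_\gamma$ are positive multiples of the Hermitian real and imaginary parts of the components of $\vec S_q/\sqrt s$ with $q\ne\pm k$. Call a normalized eigenvector *low* if its eigenvalue of $V$ is at most $Cs$.

The classical energy of unit vectors $m=(\vec m_1,\dots,\vec m_N)$ is $\mathcal E(m)=\frac1{2N}\sum_q v_q|\vec m_q|^2$. It vanishes exactly when $\vec m_j={\rm Re}(\vec\xi e^{-ikj})$. Since $0$ and $\pm2k$ are distinct, the unit lengths force $\vec\xi\cdot\vec\xi=0$ and $|\vec\xi|^2=2$. The zero set is thus the orbit $\mathcal O$ of

$$
\vec m_j^{\,0}=(\cos kj,\ \sin kj,\ 0)
$$

under $G=SU(2)$. Linearizing the same conditions shows that the null space of the Hessian is three-dimensional, so it is the tangent space of $\mathcal O$. Hence $\mathcal E\ge c\,{\rm dist}(m,\mathcal O)^2$. We write $\vec e_1,\vec e_2,\vec e_3$ for the coordinate axes rotated by $g\in G$.

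We use the standard coherent-state calculus [13]. The product coherent states resolve the identity as $\int|m\rangle\langle m|\,d\mu_s=1$. Let $\mathcal A$ denote the fixed polynomials in the $\vec s_j/s$. An operator $A\in\mathcal A$ with classical symbol $a$ equals $\int a(m)|m\rangle\langle m|\,d\mu_s$ up to $O(1/s)$ in norm. For $V$ the corresponding exact symbol is $(s+1)^2\mathcal E+O(s)$. Thus every low eigenvector satisfies

$$
\int{\rm dist}(m,\mathcal O)^2\,|\langle m|\psi\rangle|^2\,d\mu_s\le C/s.\tag{8}
$$

The coherent state $\Omega=|m^0\rangle$ has $\langle V\rangle=O(s)$. Eigenvectors of bounded excitation energy are therefore low.

To estimate operators, give $\vec S_{\pm k}$ weight $1$ and all other $\vec S_q$ weight $\frac12$. Write $O(s^t)$ for a finite sum of products of their components, in which a product of total weight $t'$ has coefficient at most $Cs^{t-t'}$. Reordering factors never raises the order, and a commutator with $\vec S_{\pm k}/s$ lowers it by at least $\frac12$.

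An operator of order $O(s^t)$ has norm at most $Cs^t$ on low eigenvectors. To see this, let $P$ be a product of at most $r$ factors $y_\gamma$ and some bounded factors $S_q^a/s$. With $Y=V/s$,

$$
\sum_\gamma\|y_\gamma P\psi\|^2=\langle P\psi,\,PY\psi+[Y,P]\psi\rangle .
$$

The commutator $[Y,P]$ is a sum of products of the same type with at most $r$ factors $y_\gamma$. Induction on $r$ proves the claim.

We now construct the frame. Let $\vec w=\sqrt2\,\vec S_k/(Ns)$, whose symbol on $\mathcal O$ is $(\vec e_1+i\vec e_2)/\sqrt2$. A star will denote the componentwise adjoint. The identity $\sum_p\vec S_p\cdot\vec S_{q-p}=N^2s(s+1)\delta_{q,0}$, taken at $q=0,2k,k$, gives

$$
\vec w\cdot\vec w^*=1+O(s^{-1}),\qquad \vec w\cdot\vec w=O(s^{-1/2}),\qquad \vec w^*\cdot\vec S_{2k}=-\vec w\cdot\vec L+O(1).\tag{9}
$$

The spin commutation relations give $i[V,\vec S_k]=N^{-1}\sum_pv_p\,\vec S_{-p}\times\vec S_{k+p}+O(s)$. Only $p=0$ and $p=-2k$ contribute beyond $O(s)$, so

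$$
i[V,\vec w]=\alpha\,\vec L\times\vec w+\beta\,\vec S_{2k}\times\vec w^*+O(1).\tag{10}
$$

For commuting vectors one has

$$
(\vec w\cdot\vec w^*)\,\vec x\times\vec w^*=[\vec w\cdot(\vec x\times\vec w^*)]\,\vec w^*+(\vec w^*\cdot\vec x)\,\vec w\times\vec w^*-(\vec w^*\cdot\vec w^*)\,\vec w\times\vec x .
$$

Apply this with $\vec x=\vec S_{2k}$, and define

$$
\vec f=\vec w-\tfrac12(\vec w\cdot\vec w)\,\vec w^* .
$$

The correction cancels the term along $\vec w^*$, in the manner of an Eckart frame [14]. Equations (9) and (10) then yield

$$
i[V,\vec f\,]=\vec\omega\times\vec f+O(1),\qquad \vec\omega=\alpha\vec L+\beta\big[(\vec L\cdot\vec f^*)\vec f+(\vec L\cdot\vec f)\vec f^*\big].\tag{11}
$$

The same equation holds for $\vec f^*$. The factors of $\vec L$ may be placed on the right, at the cost of another $O(1)$.

Equation (11) bounds the total spin. Let $\psi$ be a highest-weight eigenvector of spin $S$, with energy $E$ and excitation energy at most $\Lambda$. On $\psi$ we may replace $\vec L$ by $S\hat z$, with an error $O(\sqrt S)$. Let $A$ run over $f^x-if^y$ and $f^{*x}-if^{*y}$. Then

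$$
-C\Lambda\le\sum_A\langle A\psi,(V-E)A\psi\rangle=S\,{\rm Re}\langle\psi,B\psi\rangle+O(1+\sqrt S),
$$

where $B\in\mathcal A$. Let $\hat z_\perp$ be the projection of $\hat z$ on the plane of $\vec e_1,\vec e_2$, and put $\vec\omega_0=\alpha\hat z+\beta\hat z_\perp$. On $\mathcal O$, the real part of the symbol of $B$ is

$$
-\sum_{a=1,2}\big[\vec e_a\times(\vec\omega_0\times\vec e_a)\big]^z=-2\alpha-(\beta-\alpha)|\hat z_\perp|^2\le-\alpha .
$$

By Eq. (8), ${\rm Re}\langle\psi,B\psi\rangle\le-\alpha+o(1)$. Consequently

$$
S\le C(\Lambda)\quad\text{for all large }s.\tag{12}
$$

Next we show that these eigenvectors are determined by functions on $G$. Let $U(g)$ be the global rotation, and put

$$
u_\psi(g)=c_0\,s^{3/4}\langle U(g)\Omega,\psi\rangle .
$$

This map intertwines rotations with left translations. A vector of spin $S$ is sent into the $(2S+1)^2$-dimensional space of spin-$S$ matrix elements.

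**Lemma.** *There is a constant $c_0>0$ with the following property. If $\psi_s$ are normalized eigenvectors of fixed spin and bounded excitation energy, then $u_{\psi_s}$ has a convergent subsequence. If $u_{\psi_s}\to u$ and $u_{\psi'_s}\to u'$ for two such sequences, then for every $A\in\mathcal A$*

$$
\langle\psi'_s,A\psi_s\rangle\to\int_G\overline{u'(g)}\,a(gm^0)\,u(g)\,dg.\tag{13}
$$

To prove this, let $t_j^3,t_j^\pm$ be the spin components in a local frame whose third axis is $\vec m^{\,0}_j$. For $z\in\mathbb C^N$ define the polynomial

$$
F_s(g,z)=s^{3/4}\Big\langle\Omega,\ \exp\Big(\sum_j z_jt_j^+/\sqrt{2s}\Big)\,U(g)^{-1}\psi_s\Big\rangle .
$$

If $m(z)$ is the configuration with stereographic coordinates $\bar z_j/\sqrt{2s}$, then

$$
|\langle g\,m(z)|\psi_s\rangle|^2=s^{-3/2}|F_s(g,z)|^2\prod_j(1+|z_j|^2/2s)^{-2s}.\tag{14}
$$

On these polynomials the spins act as

$$
t_j^3=s-z_j\partial_j,\qquad t_j^+=\sqrt{2s}\,\partial_j,\qquad t_j^-=\sqrt{2s}\,z_j-z_j^2\partial_j/\sqrt{2s}.
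$$

Each $y_\gamma$ therefore converges, coefficient by coefficient, to a Hermitian linear form in $z,\partial$ on Bargmann–Fock space. Let $Y_0$ be the sum of the squares of these forms.

The total spin vanishes on $\mathcal O$, so the tangent space $Z$ of $\mathcal O$ is isotropic. Choose unitary coordinates $z=(\zeta,\eta)\in\mathbb C^3\times\mathbb C^{N-3}$ with $Z=\mathbb R^3\times\{0\}$. The limits of the components of $\vec L/\sqrt s$ then span the three commuting operators $p_a=i(\partial_{\zeta_a}-\zeta_a)$.

The classical Hessian has null space exactly $Z$. Thus $Y_0$ is a positive definite quadratic form in the $p_a$ and the oscillator variables of $\eta$. Setting $p=0$ leaves an oscillator Hamiltonian $Y_\perp$. It has a unique Gaussian ground state $\phi_0(\eta)$, which we normalize by $\phi_0(0)=1$. Call its energy $\epsilon_0$. Polynomial trial vectors approximating $\phi_0$ times a state with small $p$ show that

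$$
\limsup_{s\to\infty}\ s^{-1}\min{\rm spec}\,V\le\epsilon_0.\tag{15}
$$

Let $\mathcal B\subset\mathbb C^N$ be a fixed ball. For any $m$, the set of $g$ with $m\in g\,m(\mathcal B)$ has Haar measure $O(s^{-3/2})$. Equation (14) and the resolution of the identity therefore bound $\int_G\int_{\mathcal B}|F_s|^2$ uniformly in $s$. The dependence on $g$ lies in a fixed finite-dimensional space. By Montel's theorem, a subsequence converges locally uniformly, with all derivatives, to a function $F(g,z)$ that is entire in $z$.

Since the total spin is fixed, $p_aF=0$. Hence $F=e^{\zeta\cdot\zeta/2}\phi(g,\eta)$. Along a further subsequence the eigenvalue equation gives $Y_\perp\phi=\epsilon\phi$, and $\epsilon\le\epsilon_0$ by Eq. (15).

Now parametrize a tube around $\mathcal O$ by $g$ and $z\in Z^\perp=i\mathbb R^3\times\mathbb C^{N-3}$. On $|z|\le R$, the measure $d\mu_s$ is asymptotic to a constant times $s^{3/2}dg\,dz$, and the product in Eq. (14) tends to $e^{-|z|^2}$. Fatou's lemma shows that $\phi(g,\cdot)$ has finite Fock norm. As $Y_\perp$ is essentially self-adjoint on polynomials, it follows that

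$$
F(g,z)=F(g,0)\,e^{\zeta\cdot\zeta/2}\phi_0(\eta).
$$

By Eq. (8), the weight outside the region $|z|\le R$ is at most $C/R^2$, uniformly in $s$. We may therefore pass to the limit in the coherent-state integral for $\langle\psi'_s,A\psi_s\rangle$. The Gaussian integral over $Z^\perp$ is the same for all the sequences, and it fixes $c_0$. This proves the Lemma.

We can now identify the spectrum. In each spin sector, choose an orthonormal eigenbasis $\psi_\mu$ of $V$ and $T$, arranged in standard multiplets of increasing energy. From any sequence of values of $s$, extract a subsequence along which every excitation energy converges in $[0,\infty]$ and every eigenvalue of $T$ is eventually constant.

By the Lemma, we may also assume that the vectors with finite limits $\lambda_\mu$ give orthonormal functions $u_\mu=\lim u_{\psi_\mu}$. There are at most $(2S+1)^2$ of them with spin $S$, so all other excitation energies of that spin tend uniformly to infinity. Let $\mathcal K$ be the linear span of the $u_\mu$, and define $H_\infty u_\mu=\lambda_\mu u_\mu$. By Eq. (12), applied to the ground state, $\mathcal K\ne0$.

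Let $f$ be a component of $\vec f$ or $\vec f^*$, and use the same letter for its symbol on $G$. For $\lambda_\mu<\infty$, Eq. (11) gives

$$
\|[V,f]\psi_\mu\|\le C_\mu.\tag{16}
$$

The vector $f\psi_\mu$ has spin at most $S_\mu+1$. By Eq. (16), its component along eigenvectors of diverging excitation energy tends to zero. Equation (13) now gives $\|fu_\mu\|^2=\sum_\nu|\langle u_\nu,fu_\mu\rangle|^2$, so $fu_\mu\in\mathcal K$.

The functions $f$ generate the algebra $\mathcal R$ of polynomials on $SO(3)$. For any one multiplet in $\mathcal K$, the sum $\sum_\mu|u_\mu|^2$ is a positive constant. Every polynomial $X$ on $G$ with $X(-g)=(-1)^{2Ns}X(g)$ is thus proportional to $\sum_\mu(X\bar u_\mu)u_\mu$, with coefficients in $\mathcal R$. So $\mathcal K$ is the whole space of these polynomials.

On $\mathcal K$, let $\vec L$ generate left translations, and put $K_a=\vec e_a\cdot\vec L$ and $K=K_3$. The operator

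$$
H_{\rm top}=\tfrac\alpha2\vec L^2+\tfrac\beta2(K_1^2+K_2^2)
$$

has the eigenvalues (6). It satisfies Eq. (11), with a multiplication operator as the remainder.

Commute Eq. (11) with a second frame component $f'$. Only the commutators $[f',L^a]$ survive, since all other terms are $O(s^{-1/2})$. By Eq. (13),

$$
\langle\psi_\nu,[f',[V,f]]\psi_\mu\rangle\to\langle u_\nu,[f',[H_{\rm top},f]]u_\mu\rangle .
$$

We can also expand the left side in intermediate eigenvectors. Those of excitation energy above a large $\Lambda'$ contribute at most $C/\Lambda'$, by Eq. (16) and the Cauchy–Schwarz inequality. The same limit therefore equals $\langle u_\nu,[f',[H_\infty,f]]u_\mu\rangle$.

Thus all double commutators of $H_\infty-H_{\rm top}$ with $\mathcal R$ vanish, which makes it a differential operator of order at most one. It commutes with left translations, so

$$
H_\infty-H_{\rm top}=\text{const}+\sum_ab_aK_a .
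$$

The lattice symmetries remove the last term. Translating the spiral is the same as rotating it, and $T\Omega=e^{ik(L^z-Ns)}\Omega$; the phase is fixed by the component of $\Omega$ with all spins up. Hence

$$
u_{T\psi}=e^{-ik(Ns-K)}u_\psi.\tag{17}
$$

So $H_\infty$ commutes with the body rotation through $k$ about $\vec e_3$, which forces $b_1=b_2=0$. The reflection $j\to-j$ acts, up to a phase, as the body rotation through $\pi$ about $\vec e_1$. This forces $b_3=0$.

The constant is fixed by $\min{\rm spec}\,H_\infty=0$. The limit is the same for every subsequence. Together with Eqs. (12) and (17), this proves the spectral statement of Theorem 2.

At fixed $S$, the minimum of $\varepsilon$ is attained at $K=\pm S$, and it increases strictly with $S$. For $S=\frac12,1,\frac32$, these two multiplets have different momenta, because $k,2k,3k$ are not multiples of $2\pi$. Reflection interchanges them, so they are exactly degenerate. This gives the stated ground and first excited levels.

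Finally, on $\mathcal O$ the symbol of $\vec s_j\times\vec s_l/s^2$ is $\vec e_3\sin k(l-j)$, and that of $2\vec S_{\mp k}/(Ns)$ is $\vec e_1\mp i\vec e_2$. The body components obey $[K_1,K_2]=-iK_3$, so $K_1-iK_2$ raises $K$. Equation (7) follows from Eq. (13). This completes the proof of Theorem 2.

The permutation operators of Ref. [1] can now be related to the chirality exactly. Let $P_l$ be the reflection $j\to2l-j$, so that $P_{l+r}P_l=T^{2r}$. On the fourfold ground level of a translation-invariant ring covered by either theorem, $T^2=e^{2ik\chi^z}$. Therefore

$$
[P_{l+r},P_l]=4i\chi^z\sin rk .
$$

This has the form found in Ref. [1], but $k$ must be the pitch of the classical spiral. For nearest-neighbour exchange the pitch is $\pi-\pi/N$. It agrees with the value $2\pi/N$ used there only for $N=3$.

We add a comment on even rings. The nearest-neighbour ring has $k=\pi$ and falls outside Theorem 2. The proof, however, used only the conditions on $k$, so it also covers even rings whose further-neighbour couplings produce a spiral satisfying them. There $Ns$ is an integer. At large spin the ground state is a singlet, and chirality first appears in the two excited triplets with $K=\pm1$.

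In summary, the chirality doublet of an odd spin-1/2 ring exists for all antiferromagnetic nearest-neighbour couplings, and $(\vec s_j\times\vec s_l)\cdot\vec L$ measures it with a sign that depends only on the two sites. At large half-integer spin the same operator measures the body-fixed angular momentum of the spiral. The threshold in Theorem 2 depends on $N$ and the couplings, and our argument does not estimate it. The conjectures of Refs. [3,4] for intermediate spins are not settled here.
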